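# Freezing temperature and eigenvalue growth of stochastic gradient descent in multilayer neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a neural network learns depends on the initial weight variance $\sigma_W^2$ and on the temperature $T=\epsilon/B$, the learning rate divided by the batch size. Park, Lucini and Aarts found ordered, jammed and paramagnetic phases in simulations of a tanh teacher-student network and estimated their boundaries heuristically. We analyse such networks rigorously, for online training at finite width, learning rate and batch size. We derive the exact temperature above which training can freeze into a given regular minimum of an Ising energy. The squared singular values of the weight matrix then scale as $t^{2/3}$, with explicit amplitudes. We also show that memory of a large initialisation starts to decay at times $t\sim\sigma_W^2/\epsilon$. If the first hidden layer is no wider than the input, we obtain two global results. At high temperature, every neuron almost surely saturates, with weights of order $t^{1/3}$. At low temperature, for a readout coupling matrix of condition number at most 328, training almost surely converges to the teacher from every initial condition. In that case jamming is a transient, whose mean duration is of order $\sigma_W^3/\epsilon$.

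## 1 Introduction

Statistical physics suggests organising the hyperparameters of stochastic gradient descent (SGD) in a phase diagram. Ref. [1] did so for a tanh network, viewed as a disordered system of soft spins, and identified three phases in the $T-1/\sigma_W$ plane. The jamming boundary was placed where the initial feature distribution becomes bimodal. The high-temperature boundary was obtained from an approximate equation for the average level spacing, based on Dyson Brownian motion [2]. That criterion uses the gradient measured at the end of training, and it leaves open which phases survive at long times. A subsequent study [3] solves a linear model, and treats nonlinear networks analytically for one update and numerically thereafter.

Other results come from the limit of infinite input dimension, where SGD reduces to differential equations for a few overlaps [4–7]. In this limit Biehl and Schwarze [4] found a learning rate above which the weights of a single sigmoidal neuron diverge. This is the closest precursor of our freezing temperature. Growth as $t^{1/3}$, controlled by the samples near a decision boundary, is also known in classification [8, 9], where the loss itself favours large weights. In finite dimension, sharp criteria are available for the local stability of a global minimum [10] and for a linear neuron [11]. Global convergence driven by noise that vanishes only at zero loss was proved in Ref. [12], under assumptions on the noise and on the loss at infinity.

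In this paper we study the discrete SGD updates of the nonlinear network, with any finite number of interacting neurons and without a Langevin approximation. The mechanism is a competition between friction, which shortens a large weight vector, and minibatch noise, which lengthens it. For a saturated neuron both effects are inversely proportional to its length, so the temperature decides which one wins. This gives a phase boundary that can be evaluated without training. We then control the competition uniformly over all configurations, which yields statements that hold with probability one. The probabilistic method is that of Lyapunov functions for random walks with vanishing drift [13].

Sec. 2 defines the model and computes the friction and the heating. Sec. 3 states four theorems on the phase diagram, and Sec. 4 proves them. Sec. 5 discusses their consequences and limits. Two appendices contain the geometric and algebraic details.

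## 2 Saturated networks as Ising systems

### 2.1 Network and update rule

We use the architecture of Ref. [1], with general widths and $\phi=\tanh$. A fixed first layer maps the input $x\sim\mathcal N(0,I_{n_0})$ to $u=\phi(W^{(1)}x)\in(-1,1)^N$, where $n_0,N\ge2$. The trainable $K\times N$ matrix $W$ has rows $w_j$ and pre-activations $z_j=w_j\cdot u$. The readout $W^{(3)}$ is a fixed $n_3\times K$ matrix. The teacher has the same fixed layers and middle layer $\bar W$. The simulations of Ref. [1] have $(n_0,N,K,n_3)=(3,32,16,1)$.

Define the couplings $J=W^{(3)T}W^{(3)}$ and the external field $h_j=\sum_iJ_{ji}\phi(\bar w_i\cdot u)$. Up to a term independent of $W$, the loss of one sample is $\frac12\sum_{ij}J_{ij}\phi(z_i)\phi(z_j)-\sum_jh_j\phi(z_j)$. Its gradient with respect to $w_j$ is

$$g_j=e_j\,\phi'(z_j)\,u,\qquad e_j=\sum_iJ_{ji}\phi(z_i)-h_j. \tag{2.1}$$

Each update uses $B$ fresh samples,

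$$\Delta w_j=-T\xi_j,\qquad \xi_j=\sum_{b=1}^Bg_j(u_b),\qquad T=\frac\epsilon B. \tag{2.2}$$

Unless stated otherwise, the entries of $W(0)$ are independent $\mathcal N(0,\sigma_W^2/N)$ variables. As observables we use $X=WW^T$ and the feature correlation of a single run,

$$G(t,t')=\frac1K\sum_j\mathbb E_x\big[\phi(w_j(t)\cdot u)\,\phi(w_j(t')\cdot u)\big].$$

We assume three conditions, all of which hold almost surely for Gaussian fixed layers and a Gaussian teacher.

- **(G1)** Any $\min(n_0,N)$ rows of $W^{(1)}$ are linearly independent.
- **(G2)** The teacher rows are nonzero, and $\bar w_i\ne\pm\bar w_k$ for $i\neq k$.
- **(G3)** For every $j$ and every nonzero $c\in\{0,\pm1\}^K$, $\sum_ic_iJ_{ji}\ne0$.

If $n_0\ge N$, then $u$ has a smooth density $p$, which is positive in the open cube and vanishes to all orders on its boundary. The density of $\theta\cdot u$ is then bounded, Lipschitz, and bounded below at zero, uniformly over unit vectors $\theta$.

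We write $|W|$ for the Frobenius norm. Expectations of increments are conditional on the past. Positive constants $c,C$ may change between occurrences and may depend on the fixed layers, the teacher and $B$. They do not depend on $T$, except in Secs. 4.1 and 4.2.

### 2.2 Hard spins and walls

Write $w_j=R_j\theta_j$ with $|\theta_j|=1$, and set $Q_j=R_j^2$, $f_j(x)=\theta_j\cdot u(x)$ and $\Theta=(\theta_1,\dots,\theta_K)$. For large $R_j$ the features become Ising spins $s_j=\operatorname{sgn}f_j$. Up to a constant, the mean loss tends to

$$\mathcal H(\Theta)=\mathbb E\Big[\frac12\sum_{ij}J_{ij}s_is_j-\sum_jh_js_j\Big]. \tag{2.3}$$

We call $\{x:f_j(x)=0\}$ the *wall* of neuron $j$. A configuration $\Theta$ is *regular* if its walls are uniformly smooth and cross transversally. Precisely, there must be an $\eta>0$ such that, for each set of one or two neurons, their gradients $\nabla f_j$ have Gram determinant at least $\eta$ wherever all their $|f_j|\le\eta$. Appendix A shows that the regular configurations form an open set of full measure, on which $\mathcal H$ is smooth.

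Let $\gamma$ be the density of $x$. Wall $j$ carries the measure $d\mu_j=\gamma\,dS/|\nabla f_j|$, where $dS$ is surface measure. Its mass $\rho_j$ is the density of $f_j$ at zero, which is positive because the wall contains $x=0$. We denote the normalised wall average by $\langle\cdot\rangle_j$ and define the cavity field

$$r_j=\sum_{i\ne j}J_{ji}s_i-h_j. \tag{2.4}$$

### 2.3 Friction and heating

From Eq. (2.2), $\Delta Q_j=-2T\,w_j\cdot\xi_j+T^2|\xi_j|^2$. Averaging over the batch gives the exact identity

$$\mathbb E\Delta Q_j=\epsilon\big[TD_j-2F_j+T(B-1)|\mathbb Eg_j|^2\big], \tag{2.5}$$

with friction $F_j=\mathbb E[e_jz_j\phi'(z_j)]$ and heating $D_j=\mathbb E[e_j^2\phi'(z_j)^2|u|^2]$. In a stationary state this balance is a fluctuation-dissipation relation [14]. Here we use it out of equilibrium.

Since $|g_j|+|w_j\cdot g_j|\le Ce^{-|z_j|}$, we have

$$|\xi_j|+|w_j\cdot\xi_j|\le C,\qquad \mathbb E\big[|\xi_j|+|w_j\cdot\xi_j|\big]\le\frac C{1+R_j}, \tag{2.6}$$

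whenever the density of $f_j$ is bounded near zero. These bounds therefore hold uniformly on compact sets of regular configurations, and for all $W$ if $n_0\ge N$.

**Lemma 1.** *As $\min_iR_i\to\infty$, uniformly on compact sets of regular configurations,*

$$R_j\,\mathbb Eg_j\to2\rho_j\langle r_ju\rangle_j=\nabla_j\mathcal H,\qquad \tfrac32R_j\,\mathbb E\Delta Q_j\to v_j(\Theta), \tag{2.7}$$

*where $v_j$ is continuous and given by*

$$v_j=3\epsilon J_{jj}\rho_j\Big(\frac T{T_j}-1\Big),\qquad T_j(\Theta)=\frac{15\,J_{jj}}{2\big\langle|u|^2\,(J_{jj}^2+5r_j^2)\big\rangle_j}. \tag{2.8}$$

*Proof.* Take any sequence along which the directions converge to a regular $\Theta$ and all $R_i\to\infty$. Inputs with $|f_j|$ above a small fixed constant contribute exponentially little. On the remaining inputs, the coarea formula turns $R_j\mathbb E[\,\cdot\,]$ into $\int dz\int(\cdot)\,d\mu_{j,z/R_j}$, where $\mu_{j,a}$ is the analogue of $\mu_j$ on $\{f_j=a\}$.

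For fixed $z$ these measures converge weakly to $\mu_j$, see Appendix A. The bounded function $e_j$ converges to $J_{jj}\phi(z)+r_j$ locally uniformly away from the other walls, which are $\mu_j$-null by transversality. We can therefore use dominated convergence in $z$. Odd integrands drop out, and

$$\int\phi'=2,\qquad\int z\phi\phi'=1,\qquad\int\phi'^2=\frac43,\qquad\int\phi^2\phi'^2=\frac4{15}.$$

This gives the first limit in Eq. (2.7), as well as

$$R_jF_j\to J_{jj}\rho_j,\qquad R_jD_j\to\rho_j\Big\langle|u|^2\Big(\frac43r_j^2+\frac4{15}J_{jj}^2\Big)\Big\rangle_j.$$

The last term of Eq. (2.5) is $O(R_j^{-2})$, so the second limit follows. Convergence along every such sequence implies local uniformity and continuity of the limits.

Finally, the spherical gradient of the mean loss at $W=R\Theta$ is the tangential part of $R\,\mathbb Eg_j$. Its locally uniform limit is therefore $\nabla_j\mathcal H$. ∎

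## 3 Phase diagram

### 3.1 Freezing temperature

We say that training *freezes into* $\Theta^*$ if all $R_j(t)\to\infty$ and $\Theta(t)\to\Theta^*$. A *regular minimum* is a regular configuration that is both a strict local minimum and an isolated critical point of $\mathcal H$. Define

$$T_c(\Theta)=\max_jT_j(\Theta). \tag{3.1}$$

**Theorem 1.** *For all widths, all $B\ge1$ and all $\sigma_W>0$:*

*(i) Almost surely, training does not freeze into any regular $\Theta$ with $T<T_c(\Theta)$.*

*(ii) If $\Theta^*$ is a regular minimum and $T>T_c(\Theta^*)$, training freezes into $\Theta^*$ with positive probability. Almost surely on this event,*

$$\frac{R_j(t)^3}t\to v_j(\Theta^*),\qquad \frac{X_{ij}(t)}{t^{2/3}}\to(v_iv_j)^{1/3}\,\theta_i^*\cdot\theta_j^*. \tag{3.2}$$

The threshold depends on $\epsilon$ and $B$ only through their ratio, so the linear scaling rule is exact for this boundary. It does not depend on $\sigma_W$.

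Eq. (3.2) determines the whole rescaled spectrum. Unless the limit matrix is a multiple of the identity, the average level spacing grows as $t^{2/3}$. Its time-averaged growth rate, measured in Ref. [1], is then asymptotic to $2\ln t/(3t)$.

Regular minima exist at every width, including for scalar output. Appendix A constructs them for teachers with large weights. In that limit the cavity fields vanish on the walls, and

$$T_c\to\max_j\frac{15}{2J_{jj}\langle|u|^2\rangle_j}. \tag{3.3}$$

As a check, repeat Lemma 1 for one neuron with $\phi=\operatorname{erf}(z/\sqrt2)$, $J=1$, $r=0$ and $|u|^2\simeq N$. This gives $NT_c=2\int z\phi\phi'/\int\phi^2\phi'^2=\pi/\arcsin(1/3)\approx9.24$, the divergence threshold of Ref. [4].

### 3.2 High and low temperature

The next two results make no regularity assumption on $\Theta$, so walls may merge during training.

**Theorem 2.** *Let $n_0\ge N$. There is a $T_+<\infty$ such that, for every $T>T_+$ and every $W(0)\ne\bar W$, almost surely*

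$$c\,\epsilon T\le\liminf_{t\to\infty}\frac{R_j(t)^3}t\le\limsup_{t\to\infty}\frac{R_j(t)^3}t\le C\epsilon T\qquad\text{for all }j. \tag{3.4}$$

*The largest eigenvalue of $X$ is thus of order $(\epsilon Tt)^{2/3}$, and the mean squared error stays bounded away from zero. Moreover, $G(t+t',t)\to1$ in probability as $t\to\infty$ with $0\le t'=o(t^{2/3})$.*

**Theorem 3.** *Let $n_0\ge N$. There is a $T_->0$ such that the following holds for $0<T<T_-$.*

*(i) For every $\sigma_W>0$, $W(t)\to\bar W$ with positive probability.*

*(ii) Suppose $J$ is positive definite with condition number at most 328. Then $W(t)\to\bar W$ almost surely from every initial condition, at an asymptotically exponential rate. There is also a radius $w_*$, independent of $T$, such that the first time $t_{\rm melt}$ at which $|W|\le w_*$ obeys*

$$c\,\frac{|W(0)|^3}\epsilon\le\mathbb E\,t_{\rm melt}\le C\,\frac{|W(0)|^3}\epsilon\qquad\text{for }|W(0)|\ge2\sqrt K\,w_*. \tag{3.5}$$

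For a Gaussian readout with $n_3\ge1.3K$, the condition in (ii) holds with probability tending to one as $K\to\infty$. Indeed, for $n_3/K\to q>1$ the condition number tends to $(\sqrt q+1)^2/(\sqrt q-1)^2$ [15], which is about 233 at $q=1.3$.

### 3.3 Jamming

Write $W(0)=\sigma_WZ$ and fix $Z$, whose row directions are almost surely regular. Starting from these directions, let $\Theta(\hat t)$ solve

$$\frac{d\theta_j}{d\hat t}=-\frac{\nabla_j\mathcal H}{|Z_j|^2} \tag{3.6}$$

on its maximal interval $[0,\hat t_*)$ within the regular set.

**Theorem 4.** *For any widths, let $\sigma_W\to\infty$ with $\epsilon/\sigma_W\to0$ and $\epsilon t/\sigma_W^2\to\hat t<\hat t_*$. Then, in probability,*

$$\frac{w_j(t)}{\sigma_W}\to|Z_j|\,\theta_j(\hat t),\qquad G(t,0)\to\frac1K\sum_j\mathbb E\big[s_j(\hat t)\,s_j(0)\big]. \tag{3.7}$$

*The limit of $G$ equals 1 at $\hat t=0$. It is smaller than 1 for $\hat t>0$, unless $\Theta(0)$ is a critical point of $\mathcal H$.*

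For a run of $t_f$ steps, the region of complete memory therefore ends at

$$\frac T{\sigma_W^2}\sim\frac1{B\,t_f}. \tag{3.8}$$

The combination $T/\sigma_W^2$ also enters the criterion of Ref. [1], which was observed there to track the feature correlation. Eq. (3.8) shows that this crossover moves with the training time.

## 4 Dynamics of training

### 4.1 Growth of a single row

**Lemma 2.** *Let $Q_t=R_t^2$ be an adapted process with given $R_0\ge1$, and let $\tau$ be a stopping time. Suppose that for some $a,b>0$ and all $t<\tau$,*

$$R_t\ge1,\qquad|\Delta Q_t|\le b,\qquad\mathbb E|\Delta Q_t|\le b/R_t,\qquad\mathbb E\Delta Q_t\ge a/R_t.$$

*Put $m_t=R_0^3+t$ and $\lambda=a/b^2$. Then, with constants depending only on $a$ and $b$:*

*(i) $e^{-\lambda Q_{t\wedge\tau}}$ is a supermartingale.*

*(ii) With probability at least $1-C/R_0^2$, $c\,m_t\le R_t^3\le Cm_t$ for all $t\le\tau$.*

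*(iii) Almost surely on $\{\tau=\infty\}$, $R_t^3=\sum_{k<t}\frac32R_k\,\mathbb E\Delta Q_k+o(t)$.*

*Proof.* We may assume $a\le b$, so that $\lambda b\le1$. The bound $e^{-y}\le1-y+y^2$ for $|y|\le1$ gives $\mathbb Ee^{-\lambda\Delta Q}\le1-(\lambda a-\lambda^2b^2)/R=1$. This proves (i).

For $y\ge-1$ one has $0\le(1+y)^{3/2}-1-\frac32y\le y^2/2$. Hence

$$0\le\Delta R^3-\tfrac32R\,\Delta Q\le\frac{(\Delta Q)^2}{2R}. \tag{4.1}$$

Before $\tau$ it follows that $\frac32a\le\mathbb E\Delta R^3\le C$ and $\mathbb E(\Delta R^3)^2\le CR$. In particular, the mean of $R^3_{t\wedge\tau}$ is at most $Cm_t$.

Let $M_t$ be the martingale part of $R^3_{t\wedge\tau}$. By Jensen's inequality its increments have variance at most $Cm_t^{1/3}$. The martingale $Y_t=\sum_{k<t}\Delta M_k/m_k$ thus has variance at most $C\sum_km_k^{-5/3}\le C/R_0^2$. Summation by parts gives $|M_t|\le2m_t\sup_k|Y_k|$, and Doob's inequality proves (ii).

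Since $Y_t$ converges, Kronecker's lemma gives $M_t=o(t)$. On $\{\tau=\infty\}$ we then have $R_t\to\infty$, so the remainders in Eq. (4.1) sum to $o(t)$. This proves (iii). ∎

### 4.2 Stability of a frozen state

*Proof of Theorem 1(i).* Suppose $T<T_j(\Theta)$. By Lemma 1, $\mathbb E\Delta Q_j\le0$ while the directions lie in some neighbourhood of $\Theta$ and all lengths exceed some $R_*$. Started at any fixed time and stopped on leaving this region, $Q_j$ is a nonnegative supermartingale, and so is almost surely bounded. It cannot therefore diverge while remaining in the region. Countably many starting times and neighbourhoods cover all cases. ∎

*Proof of Theorem 1(ii).* Normalise $\mathcal H(\Theta^*)=0$. Choose a small closed ball $\mathcal O$ of regular configurations around $\Theta^*$ on which all $v_j>0$, and in which $\Theta^*$ is the only critical point and the only minimiser. Put $4y_0=\min_{\partial\mathcal O}\mathcal H$. Start with $\Theta\in\mathcal O$, $\mathcal H<y_0$ and all $R_j\in[R_0,2R_0]$, where $R_0$ is large. Such initial conditions have positive probability for every $\sigma_W$.

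By Lemma 1 and Eq. (2.6), Lemma 2 applies to each row while $\Theta\in\mathcal O$ and all lengths exceed a fixed $R_*$. Let $\tau$ be the first time at which $\Theta\notin\mathcal O$ or one of the bounds $c\,m_t\le R_j^3\le Cm_t$ fails. By Lemma 2(ii), stopping for the second reason has probability at most $C/R_0^2$.

For $t<\tau$, a Taylor expansion gives

$$\Delta\mathcal H=\sum_j\frac{\nabla_j\mathcal H\cdot\Delta w_j}{R_j}+O\Big(\sum_j\frac{|\Delta w_j|^2}{R_j^2}\Big).$$

Using Eqs. (2.6) and (2.7), we obtain

$$\mathbb E\Delta\mathcal H=-\epsilon\sum_j\frac{|\nabla_j\mathcal H|^2+o(1)}{R_j^2},\qquad|\Delta\mathcal H|\le Cm_t^{-1/3},\qquad\mathbb E(\Delta\mathcal H)^2\le\frac C{m_t}, \tag{4.2}$$

where $o(1)$ vanishes as $m_t\to\infty$.

Fix $y\in(0,y_0]$. Where $\mathcal H\ge y$ the gradient is bounded below, so $\mathbb E\Delta\mathcal H\le-c_ym_t^{-2/3}$ once $m_t$ is large. Put $\lambda_k=c_y'm_k^{1/3}$, with $c_y'$ small. For $m_k$ large, $k\le t<\tau$ and $\mathcal H\ge y$,

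$$\mathbb Ee^{\lambda_k\Delta\mathcal H}\le1-c_y\lambda_km_t^{-2/3}+C\lambda_k^2m_t^{-1}\le1.$$

Consider the event that $\mathcal H\in[y,2y]$ at time $k$, and that it then reaches $3y$ by time $\tau$ without first dropping below $y$. By optional stopping, its probability is at most

$$\exp\big(-c_y'\,y\,m_k^{1/3}\big). \tag{4.3}$$

The steps are small, so every passage from below $y$ to above $3y$ realises one of these events.

An exit from $\mathcal O$ requires such a passage with $y=y_0$. The sum of Eq. (4.3) over $k$ vanishes as $R_0\to\infty$. Hence $\mathbb P(\tau=\infty)\to1$.

Now work on $\{\tau=\infty\}$ and take any rational $y\le y_0$. By the Borel-Cantelli lemma there are only finitely many passages. Also, $\mathcal H$ falls below $y$ infinitely often, because a nonnegative supermartingale has summable drift whereas $\sum_tm_t^{-2/3}=\infty$. Thus $\limsup\mathcal H\le3y$ for every such $y$, and training freezes into $\Theta^*$.

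Finally, any trajectory that freezes into $\Theta^*$ eventually stays in the region where Lemma 2 applies. Applying part (iii) from each starting time, together with Lemma 1, gives Eq. (3.2). ∎

### 4.3 High-temperature phase

When walls merge, the other neurons could in principle cancel the error that heats a given neuron. The following lemma excludes this, and also controls the neighbourhood of the teacher. It is proved in Appendix B. Write $d=W-\bar W$.

**Lemma 3.** *Let $n_0\ge N$.*

*(a) For every $j$ and all real $a_i,b_i,h$,*

$$\int_{-1}^1\Big[J_{jj}\phi(z)+\sum_{i\ne j}J_{ji}\phi(a_iz+b_i)-h\Big]^2dz\ge c.$$

*(b) For every $j$ and $\delta>0$, $\inf_{|d|\ge\delta}\mathbb E[e_j^2|u|^2]>0$.*

*(c) There are $\delta,\nu>0$ such that, for $0<|d|\le\delta$, the variable $\psi=\sum_jd_j\cdot g_j/|d|^2$ satisfies $\mathbb E\psi\ge c$ and $\sup_y\mathbb P(|\psi-y|\le s)\le Cs^\nu$ for all $s>0$.*

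*Proof of Theorem 2.* Fix a neuron $j$, and take $\delta$ from Lemma 3(c).

*Escape from a large radius.* Restrict the integral defining $D_j$ to $u=u_\perp+z\theta_j/R_j$, with $u_\perp\perp\theta_j$, $\frac14\le|u_\perp|\le\frac12$ and $|z|\le1$. For $R_j\ge4$, the factor $p\,\phi'(z)^2|u|^2$ is bounded below there. At fixed $u_\perp$ every $z_i$ is affine in $z$, and $h_j(u)=h_j(u_\perp)+O(1/R_j)$.

Lemma 3(a) therefore gives $D_j\ge c/R_j$ for $R_j\ge R_*$, whatever the other rows are. Here $R_*$ does not depend on $T$. Since $|F_j|\le C/R_j$, for all sufficiently large $T$ we have

$$c\,\epsilon T\le R_j\,\mathbb E\Delta Q_j\le C\epsilon T\qquad\text{whenever }R_j\ge R_*. \tag{4.4}$$

Suppose $Q_j\ge R_*^2+1$. By Lemma 2(i), $R_j$ never drops below $R_*$ with probability at least $1-e^{-\lambda}$. On that event, Lemma 2(iii) gives Eq. (3.4) for this neuron.

*Escape from the teacher.* Let $d'$ be the value of $d$ after one update. It is analytic in $(u_1,\dots,u_B)$ and equals $d$ when all $u_b=0$. Hence $d\ne0$ implies $d'\ne0$ almost surely.

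For $0<|d|\le\delta$, projecting onto $d$ gives $|d'|\ge|d|\,|1-T\sum_b\psi(u_b)|$. Condition on all samples but one and use Lemma 3(c). For large $T$ this yields

$$\mathbb E|d'|^{-\nu/2}\le CT^{-\nu/2}|d|^{-\nu/2}\le\tfrac12|d|^{-\nu/2}.$$

The probability of staying in the ball $|d|\le\delta$ for $t$ steps is thus at most $2^{-t}(\delta/|d|)^{\nu/2}$. Every visit to the ball ends almost surely.

*Reaching a large radius.* Suppose $|d|>\delta$ and $Q_j<R_*^2+1$. Then $\phi'(z_j)\ge c$, and Lemma 3(b) gives $\mathbb E|\xi_j|^2\ge BD_j\ge c$. Since $\xi_j$ is bounded, $\mathbb P(|\xi_j|\ge c)\ge c$. For large $T$, such a step lifts $Q_j$ above $R_*^2+1$. By the previous paragraph, the chance recurs until it is taken.

The limit statement (3.4) for neuron $j$ therefore has probability at least $1-e^{-\lambda}$ from every state other than $\bar W$. It is invariant under time shifts, so Lévy's zero-one law makes its probability one.

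*Consequences.* The largest eigenvalue of $X$ lies between $\max_jQ_j$ and $\sum_jQ_j$. The bound on the error follows from Lemma 3(b), because $e_j^2$ is at most $J_{jj}$ times the squared output error.

For the last claim, fix $T$. With probability tending to one, all lengths exceed a constant times $t^{1/3}$ from time $t$ onwards. By Eq. (2.6), the mean distance travelled by $w_j$ in $t'$ such steps is $O(t't^{-1/3})=o(t^{1/3})$. Hence $\theta_j$ changes by $o(1)$ in probability. The density of $f_j$ is bounded and $R_j\to\infty$, so $G(t+t',t)\to1$. ∎

### 4.4 Ordered phase

At low temperature an individual row can still be pushed outwards by the others. We show that the weighted total friction is nevertheless positive.

**Lemma 4.** *Under the assumptions of Theorem 3(ii), $\sum_jQ_jF_j\ge c|W|-C$ for all $W$.*

*Proof.* Let $\chi(z)=\ln(2\cosh z)-z\tanh z$, the entropy of a spin in a field $z$. Since $\chi'=-z\phi'$, we have $Q_jz_j\phi'(z_j)=-w_j\cdot\nabla_u\chi(z_j)$. Integration by parts gives

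$$Q_jF_j=\sum_iJ_{ji}\,w_i\cdot w_j\,\mathbb E[\phi'(z_i)\chi(z_j)]+\int\chi(z_j)\,w_j\cdot(e_j\nabla p-p\nabla h_j)\,du.$$

The last term is bounded, because the integral of $\chi(z_j)$ over the cube is at most $C/R_j$. Put $\alpha_j=\phi'(z_j)w_j$ and $\beta_j=\chi(z_j)w_j$, with inner product $(\alpha,\beta)=\sum_j\mathbb E[\alpha_j\cdot\beta_j]$. Then

$$\sum_jQ_jF_j=(\beta,J\alpha)+O(1). \tag{4.5}$$

Let $\Lambda=\sum_j\rho_jR_j\ge c|W|$, where $\rho_j$ is the density of $f_j$ at zero. That density is Lipschitz, so

$$(\beta,\alpha)=\Lambda+O(1),\qquad\|\alpha\|^2=\tfrac43\Lambda+O(1),\qquad\|\beta\|^2=I\Lambda+O(1).$$

Here we used $\int\phi'\chi=\int z\phi\phi'=1$ and set $I=\int\chi^2$. To evaluate $I$, put $y=2|z|$, $l=\ln(1+e^{-y})$ and $n=-l'$. Then $\chi=l+yn$ and $n^2=n+n'$, which gives

$$I=2\int_0^\infty l^2dy+\int_0^\infty y^2n^2dy=\frac{\zeta(3)}2+\Big(\frac{3\zeta(3)}2-\frac{\pi^2}6\Big)=2\zeta(3)-\frac{\pi^2}6.$$

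If $\lambda_\pm$ are the extreme eigenvalues of $J$, then $\|J-\frac12(\lambda_++\lambda_-)\|\le\frac12(\lambda_+-\lambda_-)$. The Cauchy-Schwarz inequality now gives

$$(\beta,J\alpha)\ge\tfrac12\Big[\lambda_++\lambda_--\sqrt{4I/3}\,(\lambda_+-\lambda_-)\Big]\Lambda-C.$$

Since $\sqrt{4I/3}<1.00611<329/327$, the bracket is positive for $\lambda_+/\lambda_-\le328$. ∎

*Proof of Theorem 3.* We have $|g_j|\le C|d|$. For $|d|\le\delta$ and small $T$, Lemma 3(c) therefore gives

$$\mathbb E|d'|^2\le(1-2\epsilon\,\mathbb E\psi+CT^2)\,|d|^2\le(1-c\epsilon)\,|d|^2. \tag{4.6}$$

By the supermartingale inequality, a trajectory starting at $|d|\le\delta/2$ stays in $|d|\le\delta$ with probability at least $3/4$. On that event it converges exponentially, by Eq. (4.6) and the Borel-Cantelli lemma. This proves (i).

For (ii), let $\Phi=\sum_jQ_j^2$. For $T\le1$, Eqs. (2.5) and (2.6) give

$$\mathbb E\Delta\Phi\le-4\epsilon\sum_jQ_jF_j+C\epsilon T(1+|W|).$$

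By Lemma 4, this is at most $-c\epsilon|W|$ if $T$ is small and $|W|>w_*$, for a suitable $w_*$. Concavity and $\Phi^{1/4}\le|W|$ then imply

$$\mathbb E\Delta\Phi^{3/4}\le\tfrac34\Phi^{-1/4}\,\mathbb E\Delta\Phi\le-c\epsilon. \tag{4.7}$$

Optional stopping gives the upper bound in Eq. (3.5).

For the lower bound, take the initially longest row. By Eq. (4.1), $\mathbb E\Delta R_j^3\ge-3\epsilon R_j|F_j|\ge-C\epsilon$. The stopped process $R_j^3$ is uniformly integrable, because the stopped $\Phi$ has bounded mean. Hence $C\epsilon\,\mathbb Et_{\rm melt}\ge R_j(0)^3-w_*^3$, where $R_j(0)\ge|W(0)|/\sqrt K$.

It remains to escape from spurious minima. Given $d\ne0$, choose $\omega\in\mathbb R^N$ such that the vector $q=(d_j\cdot\omega)_j$ is nonzero. If all $u_b=s\omega$, then

$$|d'|^2=|d|^2-2\epsilon s^2\,q^TJq+O(s^4),$$

which is smaller than $|d|^2$ for small $s\neq0$. The decrease persists for nearby weights and nearby batches, and these batches have positive probability.

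The shell $\delta/2\le|d|\le w_*+|\bar W|$ is compact. On it, one update therefore reduces $|d|$ by a fixed amount with probability bounded below. So from $|W|\le w_*$ the ball $|d|\le\delta/2$ is reached with probability at least some $p_0>0$. Since $t_{\rm melt}<\infty$ almost surely, exponential convergence has probability at least $3p_0/4$ from every state. By Lévy's zero-one law its probability is one. ∎

### 4.5 Large initial variance

*Proof of Theorem 4.* Put $y_j=w_j/\sigma_W$. Stop the process when it leaves a compact neighbourhood of the claimed limit path, chosen so that the rows are nonzero and the directions regular. Before stopping, Lemma 1 and Eq. (2.6) give

$$\mathbb E\Delta y_j=-\frac\epsilon{\sigma_W^2}\Big(\frac{\nabla_j\mathcal H}{|y_j|}+o(1)\Big),\qquad\mathbb E|\Delta y_j|^2\le\frac{CT^2}{\sigma_W^3}.$$

Over $O(\sigma_W^2/\epsilon)$ steps the martingale part has variance $O(T/\sigma_W)\to0$. The limiting drift is smooth. Doob's and Gronwall's inequalities therefore give uniform convergence in probability to the solution of $\dot y_j=-\nabla_j\mathcal H/|y_j|$, and the probability of stopping tends to zero.

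Since $\nabla_j\mathcal H\perp y_j$, this flow preserves $|y_j|$ and is Eq. (3.6). The limit of $G$ follows by bounded convergence. If $\Theta(0)$ is not critical, then $\mathcal H$ decreases strictly, so some spin changes on a set of inputs of positive probability. ∎

## 5 Discussion and outlook

The three regimes observed in Ref. [1] have different status at long times. For $n_0\ge N$, the ordered and high-temperature regimes are distinct phases already at finite width: the probability of converging to the teacher is positive below $T_-$ and zero above $T_+$. In the high-temperature phase, noise hardens the spins, which then persist over ever longer time windows. The jammed regime, under the assumptions of Theorem 3(ii), is not a phase at infinite time. The spins start to rearrange after $\sigma_W^2/\epsilon$ steps, the network leaves saturation after $\sigma_W^3/\epsilon$ steps, and it eventually learns.

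For the choice of hyperparameters, the two failures call for different remedies. An excessive initial variance costs time, whereas an excessive temperature cannot be repaired by training for longer.

The results have the following limits.

- We use fresh samples, whereas the simulations of Ref. [1] reuse a finite training set. For a fixed set, the power laws can only be expected while many training points lie within distance $1/R_j$ of each wall.
- Theorems 1 and 4 cover the widths simulated in Ref. [1]. Theorems 2 and 3 need $n_0\ge N$, and Theorem 3(ii) also needs at least as many outputs as trained neurons.
- Only $T_c$ is exact. We have not optimised $T_\pm$ or classified all behaviour between them. The sharp threshold does not cover $T=T_c$ or minima with merged walls.
- Eq. (3.5) bounds the time needed to leave saturation, but not the time later spent near spurious minima.

Two extensions seem natural. Between $\min_jT_j$ and $\max_jT_j$, Eq. (2.8) drives some neurons outwards and others inwards, which suggests partially frozen states. A trainable readout would make $J$ dynamical, and might let the network raise its own freezing temperature by weakening the couplings of saturated neurons.

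## A Regular configurations

**Almost every configuration is regular.** Regularity is an open condition, because $u$ and its derivatives are bounded. Let $P$ be the matrix formed by $m\in\{1,2\}$ of the directions. Almost every $P$ has three properties:

1. All its $m\times m$ minors are nonzero.
2. $Pu\ne0$ at every point of $[-1,1]^N$ with fewer than $m$ coordinates in $(-1,1)$.
3. Zero is a regular value of $x\mapsto Pu(x)$.

The first two exclude finitely many proper algebraic sets. The third follows from the parametric Sard theorem where $u(x)\ne0$, since $(P,x)\mapsto Pu(x)$ is a submersion there. Where $u(x)=0$, the Jacobian is $PW^{(1)}$, which generically has rank $m$.

Suppose that $Pu(x_n)\to0$ and that the Jacobians at $x_n$ degenerate. Pass to a subsequence with $u(x_n)\to u^\infty$, and let $S=\{k:|u_k^\infty|<1\}$. If $|S|\ge n_0$, then (G1) makes $x_n$ bounded, which contradicts property 3. Otherwise the rows of $W^{(1)}$ indexed by $S$ are independent, and the Jacobians converge to

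$$P_S\,\operatorname{diag}\big(1-(u_k^\infty)^2\big)_{k\in S}\,W_S^{(1)}.$$

Property 2 gives $|S|\ge m$, so this matrix has rank $m$ by property 1. This is again a contradiction.

**Continuity and smoothness.** Near a regular configuration, fix $i\ne j$. For a small $\eta'>0$, there is a smooth vector field $V$ with bounded derivatives in $(x,\Theta)$ such that

$$V\cdot\nabla f_j=1\ \text{ where }|f_j|\le\eta',\qquad V\cdot\nabla f_i=0\ \text{ where }|f_i|\le\eta'.$$

Near both walls, take the vector dual to $\nabla f_j$ in the span of the two gradients. Near wall $j$ alone, take $\nabla f_j/|\nabla f_j|^2$. Patch these with cutoffs in $f_i$ and $f_j$. For $K=1$, omit neuron $i$.

For a smooth test function $q$ and $|a|<\eta'$, the divergence theorem gives

$$\int q\,d\mu_{j,a}=\int_{f_j<a}\operatorname{div}(q\gamma V)\,dx.$$

The right-hand side is continuous in $(\Theta,a)$. This is the weak continuity used in Lemma 1.

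Next let $A=\phi(Rf_j)$ and $\tilde A=\phi(\tilde Rf_i)$, with $R,\tilde R\ge1$, and let $q(x,\Theta)$ have polynomially bounded derivatives. Primes denote derivatives with respect to $f_j$ and $f_i$, respectively. Differentiating $\mathbb E[qA\tilde A]$ in $\theta_j$ produces the factor

$$A'\tilde A=V\cdot\nabla(A\tilde A)+A'\tilde A\,(1-V\cdot\nabla f_j)-A\tilde A'\,V\cdot\nabla f_i.$$

Integrate the first term by parts. In the other two, $A'$ and $\tilde A'$ occur only away from their walls, where all their derivatives are bounded uniformly in $R,\tilde R$. Each resulting term is thus of the original type, possibly with $A$ or $\tilde A$ absent. The same holds with $i$ and $j$ exchanged.

By induction, every $\Theta$-derivative of $\mathbb E[qA\tilde A]$ and $\mathbb E[qA]$ is bounded uniformly in $R,\tilde R$. The limits as $R$ or $\tilde R\to\infty$ are therefore smooth and obey the same bounds. In particular, $\mathcal H$ is smooth.

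**Existence of regular minima.** Let $\bar W=\bar R\bar Z$, where the directions of $\bar Z$ are regular. Assume that the values of $u$ on each teacher wall span the hyperplane $\bar Z_j^\perp$.

This assumption is automatic for $n_0\ge N$. For other widths it holds on a nonempty open set of directions. To see this, note that the components of $u$ are linearly independent functions, by (G1) and the first paragraph of Appendix B. Since $W^{(1)}$ has rank at least two, the analytic function $\det(\partial_\omega u(x_1),u(x_1),\dots,u(x_{N-1}))$ is not identically zero for a suitable direction $\omega$. For generic $x_1,\dots,x_{N-1}$, the hyperplane spanned by the $u(x_k)$ is therefore crossed transversally at each of these points. Nearby hyperplanes are spanned as well.

Parametrise the student directions by $\bar Z_j+y_j/\bar R$, with $y_j\perp\bar Z_j$ and $|y_j|\le1$, and use these unnormalised vectors to define $\mu_j$. On wall $j$ we have $\bar w_j\cdot u=-y_j\cdot u$, so

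$$\nabla_j\mathcal H=2J_{jj}\int\phi(y_j\cdot u)\,u\,d\mu_j+2\sum_{i\ne j}J_{ji}\int\big[s_i-\phi(\bar R\bar Z_i\cdot u)\big]u\,d\mu_j.$$

As $\bar R\to\infty$ the sum tends to zero, and by the uniform bounds above its $y$-derivatives are $O(1/\bar R)$. The first term converges in $C^1$ to the same expression on the teacher wall. That limit vanishes at $y=0$, with derivative $2J_{jj}\int uu^Td\mu_j$, which is positive definite on $\bar Z_j^\perp$.

For large $\bar R$, the inverse function theorem thus gives a nondegenerate local minimum at some $y\to0$. It is a regular minimum with $\langle r_j^2\rangle_j\to0$, which proves Eq. (3.3).

## B Absence of cancellations between neurons

We first recall that the constant function and the functions $\phi(az+b)$, for distinct pairs $(a,b)$ with $a>0$, are linearly independent on any interval [16]. Indeed, a linear relation continues to complex $z$. A term with the largest $a$ has a pole at $(-b+i\pi/2)/a$, which no other term shares.

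*Proof of Lemma 3(a).* Suppose the integral tends to zero along a sequence. Then $h$ stays bounded. Along a subsequence, $h$ converges, and each $\phi(a_iz+b_i)$ converges almost everywhere to a function of the same form, a step function or a constant. On an interval without steps we obtain

$$J_{jj}\phi(z)+\sum_{i\in S}J_{ji}\phi(a_iz+b_i)=\text{const},\qquad a_i\ne0,$$

for some set $S\not\ni j$. By independence, the total coefficient of $\phi(z)$ vanishes. This coefficient is $J_{jj}$ plus a signed sum of other entries of row $j$, which contradicts (G3). ∎

*Proof of Lemma 3(b).* Suppose $\mathbb E[e_j^2|u|^2]\to0$ along a sequence with $|d|\ge\delta$. Pass to a subsequence along which each row either converges, or diverges with a limiting direction. Let $S$ index the divergent rows. On almost every line $u=s\omega$, for small $s\ne0$,

$$\sum_{i\notin S}J_{ji}\phi(s\,w_i\cdot\omega)+\operatorname{sgn}(s)\sum_{i\in S}J_{ji}\operatorname{sgn}(\theta_i\cdot\omega)=\sum_iJ_{ji}\phi(s\,\bar w_i\cdot\omega).$$

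Letting $s\to0$ and using (G3) shows that $S$ is empty.

By (G2), the $K$ slopes $|\bar w_i\cdot\omega|$ are distinct and nonzero for almost every $\omega$. Independence forces a one-to-one matching of student and teacher terms. By (G3), the numbers $|J_{ji}|$ are distinct and nonzero, so the matching preserves both the index and the sign. Hence the limit is $\bar W$, which contradicts $|d|\ge\delta$. ∎

*Proof of Lemma 3(c).* Write $d=\varrho\hat d$ with $|\hat d|=1$. Then

$$\psi=\sum_{ij}J_{ij}\,\phi'(z_j)\,(\hat d_j\cdot u)(\hat d_i\cdot u)\int_0^1\phi'\big(\bar w_i\cdot u+s\varrho\,\hat d_i\cdot u\big)\,ds.$$

This is analytic in $u$ and smooth in $(u,\varrho,\hat d)$, including at $\varrho=0$. There it equals $q^TJq\ge0$, with $q_i=\phi'(\bar w_i\cdot u)\,\hat d_i\cdot u$.

If $q^TJq$ vanished on the cube, then so would $Jq$. On a line through the origin this gives $\sum_iJ_{1i}(\hat d_i\cdot\omega)\phi'(s\,\bar w_i\cdot\omega)=0$. Integrating in $s$ and using independence yields $\hat d_i\cdot\omega=0$ for all $i$ and almost every $\omega$, which is impossible. By compactness, $\mathbb E\psi\ge c$ for $\varrho\le\delta$, with $\delta$ small. Since $\psi$ vanishes at $u=0$, it is never constant in $u$.

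At each point of the compact set of $(u,\varrho,\hat d)$, some directional $u$-derivative of $\psi$ of order $k\ge1$ is therefore nonzero. It stays bounded away from zero on a convex product neighbourhood. We now use the sublevel set estimate [17]: if $|f^{(k)}|\ge\kappa$ on an interval, then $\{|f-y|\le s\}$ has length at most $C_k(s/\kappa)^{1/k}$. Apply it along that direction, integrate over the transverse coordinates, and take a finite cover. Since $p$ is bounded, $\mathbb P(|\psi-y|\le s)\le Cs^\nu$, where $1/\nu$ is the largest order used. ∎
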